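# Sharp Threshold and Lifetime of Interaction-Induced Quantum Filtering of Bosonic Matter in a One-Dimensional Lattice Guide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bosons in a one-dimensional lattice with hopping $J$ and tilt $E$, which interact, with strength $\pm U$, only inside a barrier of $\ell$ sites. Simulations with about ten bosons have shown that such a barrier rejects multiple occupancy. We prove this for any boson number $N$, any lattice length and either sign of the interaction, and we find the limits of the effect. Once $U$ exceeds a multiple of $J(\sqrt N+\ell)$, the probability of multiple occupancy anywhere in the barrier stays $O(NJ^2/U^2)$ for a time exponential in $U/J$. An incident condensate attains this order, so the threshold $U\sim J\sqrt N$ is sharp. At fixed $N$ the filter survives for a time $\exp\{(U/E)[\ln(U/J)+O(1)]\}$, and a two-boson resonance shows that this exponent is optimal. For a cloud of bounded density we obtain superexponentially long filtering with bounds independent of $N$.

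## 1. Introduction

A lattice limits the kinetic energy of each particle, so a large interaction energy is hard to create or release. This is the origin of repulsively bound pairs [1] and of their slow decay [2,3]. Barbiero, Malomed and Salasnich [4] used the same mechanism to propose a quantum filter. They simulated a packet of 8–12 bosons sliding along a tilted 20-site lattice towards an interacting zone, up to times of order $10/J$. Multiple occupancy (MO) was reflected and single occupancy was transmitted, for both repulsion and attraction. They explained this by few-body energy arguments and left a quantitative many-body treatment open. The difficulty is that $N$ bosons together can carry far more energy than $U$.

General theorems cover only part of the problem. Bounds on leakage from a constrained subspace [5–8] hold at all times if a spectral gap separates the sectors. Here that requires $U$ of the order of the many-body bandwidth, $N(4J+EL)$, on $L$ sites. The time-dependent versions [5,8], used in an interaction picture, reach times polynomial in $U$. Exponential suppression of leakage by an energy penalty was shown in [9], to second order in the coupling to a bounded environment. Prethermalization theorems [10–12] are nonperturbative, but depend on the norms of the local terms. A bond has norm of order $NJ$, so they require $U\gg NJ$ and give an exponent of at most order $U/NJ$.

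In this work we lower the required interaction to order $J\sqrt N$, remove the factor $1/N$ from the exponent, and prove converse bounds. The tool is the imaginary-time evolution of the hard-core subspace. It draws on three known ideas: invariant subspaces written as graphs (Bloch's equation, see [7]), complex times in adiabatic theory [13], and imaginary-time conjugation of local terms [14].

## 2. The model

We set $J=1$ and take $0<E\le1$, which includes the tilts of [4]. The Hamiltonian is

$$
H=-\sum_{i=1}^{L-1}(b_i^\dagger b_{i+1}+\mathrm{h.c.})-E\sum_{i=1}^L i\,n_i+G,\qquad G=\frac12\sum_{i\in Z}U_i\,n_i(n_i-1).\tag{1}
$$

The barrier is $Z=\{z,\dots,z+\ell-1\}$, and the noninteracting parts on its two sides are called leads. The $U_i$ have a common sign, and $U=\min_i|U_i|$.

Let $D=\frac12\sum_{i\in Z}n_i(n_i-1)$, let $P$ project onto $D=0$, and put $Q=1-P$. Initial states are always *hard-core*, meaning $P\psi(0)=\psi(0)$. This includes every state with an empty barrier. We study

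$$
p(t)=\|Q\psi(t)\|^2,
$$

the probability that some barrier site holds two or more bosons.

For either lead, $d\ge1$ denotes the distance from the barrier and $\delta$ the orbital at $d=1$. The one-particle Hamiltonian $h$ of the lead, with energy measured from the adjacent barrier site, is the hopping plus $\pm Ed$. We write $b(f)=\sum_i\bar f_ib_i$.

## 3. Analytical Results

### 3.1 The Repulsive Barrier

**Theorem 1.** *Let $N\ge2$ and $\lambda\ge1$. Assume one of the following conditions, with the corresponding $S$:*

$$
\text{(I)}\quad U\ge16Ne^{\lambda},\qquad S=\frac UE\Big(\lambda-\frac12\Big);
$$

$$
\text{(II)}\quad U\ge48(\sqrt N+\ell)e^{\lambda},\qquad S=\frac UE\Big(1-\frac1{2\lambda}\Big)\operatorname{arsinh}\frac{E\lambda}{2+E}.
$$

*Then, for all $L$ and $t$,*

$$
\|Qe^{-iHt}P\|\le\frac{8\sqrt{8N}}U+\frac{U|t|}8e^{-S}.\tag{2}
$$

*In particular, $p(t)\le520N/U^2$ for $|t|\le e^S/U^2$. Moreover, $\|(e^{-iHt}-e^{-iPHPt})P\|$ is at most the right side of (2) plus $46N|t|/U$.*

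The last statement says that single occupancy crosses the barrier as a hard-core gas. Two choices of $\lambda$ give

$$
S\ge U/7\quad\text{if }U\ge131(\sqrt N+\ell),\qquad e^S\ge(U/27N)^{U/E}\quad\text{if }U\ge44N.\tag{3}
$$

The untilted lattice is covered by letting $E\to0$.

We first take $U_i>0$, so that $G\ge UD$. The proof rests on the following lemma, in which subscripts $P,Q$ denote blocks.

**Lemma.** *Write $H=K+G+V$, with $K$ Hermitian and commuting with $P$ and $G$. Put $V(s)=e^{sK}Ve^{-sK}$. Suppose that continuous nondecreasing functions $w\le v$ satisfy $v(\tau)\le U/8$ and, for $|s|\le\tau$ and $u\in\operatorname{Ran}Q$,*

$$
\|PV(s)P\|\le v(|s|),\qquad\|QV(s)P\|\le w(|s|),\qquad|\langle u,V(s)u\rangle|\le v(|s|)\langle u,Du\rangle.\tag{4}
$$

*Set $r(\sigma)=w(\sigma)\exp[-\int_0^\sigma(U-4v)]$. Then there is $X:\operatorname{Ran}P\to\operatorname{Ran}Q$ with $\|X\|\le\min\{1,\int_0^\tau r\}$ such that*

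$$
R=H_{QQ}X+H_{QP}-XH_{PP}-XH_{PQ}X\tag{5}
$$

*obeys $\|R\|\le r(\tau)$. Furthermore, $\|Qe^{-iHt}P\|\le2\|X\|+|t|\,\|R\|$.*

*Proof.* The operator $Pe^{-\sigma H}P$ is positive definite on $\operatorname{Ran}P$, so we may define

$$
X(\sigma)=Qe^{-\sigma H}P\,(Pe^{-\sigma H}P)^{-1}.
$$

Let $R(\sigma)$ be given by (5). Differentiation yields

$$
X'=-R,\qquad R'=-(H_{QQ}-XH_{PQ})R+R(H_{PP}+H_{PQ}X),
$$

with $X(0)=0$ and $R(0)=H_{QP}$.

Fix $\sigma\le\tau$. For $0\le s\le\sigma$, put $x(s)=e^{(s-\sigma)K}X(s)e^{(\sigma-s)K}$, define $y(s)$ from $R(s)$ in the same way, and put $W=V(s-\sigma)$. The operator $K$ cancels from the equations:

$$
\begin{aligned}
x'&=-(G+W_{QQ})x+xW_{PP}+xW_{PQ}x-W_{QP},\\
y'&=-(G+W_{QQ}-xW_{PQ})y+y(W_{PP}+W_{PQ}x).
\end{aligned}
$$

Write $v=v(\sigma-s)$. By (4) and $V(s)^\dagger=V(-s)$, the blocks $W_{PP},W_{PQ},W_{QP}$ have norm at most $v$. The Hermitian part of $G+W_{QQ}$ is at least $(U-v)D\ge U-v$ on $\operatorname{Ran}Q$. Hence the upper right derivative of $\|x\|$ is at most

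$$
-U\|x\|+v(1+\|x\|)^2 .
$$

This is negative at $\|x\|=1$, so $\|x\|\le1$ throughout.

The upper right derivative of $\|y\|$ is therefore at most $-(U-4v)\|y\|$. Since $\|y(0)\|\le w(\sigma)$ and $y(\sigma)=R(\sigma)$, we get $\|R(\sigma)\|\le r(\sigma)$. Thus $X=X(\tau)=-\int_0^\tau R(\sigma)d\sigma$ has the stated properties.

On $\operatorname{Ran}P$, Eq. (5) is equivalent to

$$
H(1+X)=(1+X)(H_{PP}+H_{PQ}X)+R.\tag{6}
$$

Let $\Pi$ be the orthogonal projector onto the graph $(1+X)\operatorname{Ran}P$, and $\Pi^\perp=1-\Pi$. By (6), $\|[H,\Pi]\|=\|\Pi^\perp H\Pi\|\le\|R\|$. Both $\|Q\Pi\|$ and $\|\Pi^\perp P\|$ are at most $\|X\|$. Consequently

$$
\|Qe^{-iHt}P\|\le\|Q\Pi\|+\|\Pi^\perp e^{-iHt}\Pi\|+\|\Pi^\perp P\|\le2\|X\|+|t|\,\|R\|.\qquad\square
$$

*Proof of Theorem 1.* In each case we verify (4) with

$$
v=\Lambda e^{\Phi},\qquad w=\sqrt{8N}\,e^{\Phi},
$$

where $\Phi$ is convex and increasing, and $\Phi(0)=0$.

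*Case I.* Let $K$ be the tilt term, and $A=\sum_ib_{i+1}^\dagger b_i$. Then $V(s)=-e^{-Es}A-e^{Es}A^\dagger$ and $\|A\|\le N$. So the first and third bounds in (4) hold with $\Lambda=2N$ and $\Phi(s)=Es$.

For the second bound, note that $QAP=\sum_{j\in Z}b_j^\dagger n_jb_{j-1}P$. The $j$-th term leaves $j$ as the only doubly occupied barrier site, so the terms have orthogonal ranges. For a normalized hard-core state,

$$
\|QA\psi\|^2=2\sum_{j\in Z}\|n_jb_{j-1}\psi\|^2\le2N.\tag{7}
$$

The same holds for $A^\dagger$, which gives $w$. A similar square-root estimate for Rydberg arrays appears in [8].

*Case II.* Let $K$ also contain all hopping within the leads. Then $V(s)$ consists of the bonds inside $Z$, multiplied by $e^{\pm Es}$, and four boundary terms. These have the forms $-b_j^\dagger b(e^{-sh}\delta)$ and $-b^\dagger(e^{sh}\delta)b_j$, with $j$ an end of $Z$.

Let $\kappa=\pm Ed$ be the diagonal part of $h$. The derivative of $e^{sh}e^{-s\kappa}$ is this same operator times $e^{s\kappa}(h-\kappa)e^{-s\kappa}$, whose norm is at most $2\cosh Es$. Therefore

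$$
\|e^{sh}\delta\|\le e^{E|s|+(2/E)\sinh E|s|}\le e^{\Phi(|s|)},\qquad\Phi(s)=\frac{2+E}E\sinh Es.\tag{8}
$$

We have $n_j\le1+D$ for $j\in Z$, and $\sum_{j\in Z}n_j\le\ell+D$. Also $\|b(f)u\|\le\sqrt N\|f\|\|u\|$. For $u\in\operatorname{Ran}Q$, where $D\ge1$, the Cauchy–Schwarz inequality gives

$$
|\langle u,V(s)u\rangle|\le\big[4\sqrt{2N}+2(\ell+1)\big]e^{\Phi}\langle u,Du\rangle .
$$

Similarly, $\|PV(s)P\|\le(4\sqrt N+2\ell)e^\Phi$. We can thus take $\Lambda=6(\sqrt N+\ell)$. The estimate (7) applies again, with $b(e^{-sh}\delta)$ replacing the lead operator, and gives $w$.

*Choice of $\tau$.* In both cases $U\ge8\Lambda e^\lambda$. Define $\tau$ by $\Phi(\tau)=\lambda$, so that $v(\tau)\le U/8$. Convexity gives $\Phi(s)\le\lambda s/\tau$, and hence

$$
\int_0^\tau(U-4v)\ge U\tau\Big(1-\frac1{2\lambda}\Big)=S,\qquad r(\tau)\le\frac U8e^{-S}.
$$

Next, $\lambda/\tau\le\Phi'(\tau)\le3+\lambda\le U/4$, and $U-4v\ge U/2$. Hence $r(\sigma)\le\sqrt{8N}e^{-U\sigma/4}$ and $\|X\|\le4\sqrt{8N}/U$. The Lemma gives (2).

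Finally, (6) and Duhamel's formula bound $\|(e^{-iHt}-e^{-iPHPt})P\|$ by

$$
2\|X\|+|t|\big(\|R\|+\sqrt2\,\|H_{PQ}\|\|X\|\big).
$$

Since $\|H_{PQ}\|\le\sqrt{8N}$, the last statement follows. $\square$

### 3.2 Attractive and Shaped Barriers

For $U_i<0$, apply the Lemma to $-H$ and reverse $t$. This changes the signs of $K$ and $V$, under which (4) is invariant. Theorem 1 therefore holds for attraction, with the same constants.

The profile $U_i$ entered only through $\pm G\ge UD$. So the theorem also covers the linearly shaped barrier of [4], and every other profile of one sign.

### 3.3 An Incident Condensate

The scale $\sqrt N$ is necessary for a condensed packet launched from the left lead.

**Theorem 2.** *Let $|U_i|=U$, and let all $N$ bosons start in a fixed normalized orbital $f$ of the left lead. For each $t_0>0$ there are $c>0$ and $N_0$, independent of $U$, such that for $N\ge N_0$*

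$$
\max_{0\le t\le t_0}p(t)\ge\frac{cN}{(U+\sqrt N)^2}.
$$

Together with Theorem 1, this shows that for large $N$ the maximum is of order $\min\{1,N/U^2\}$. The insensitivity to $N$ found in [4] for $N=8,10,12$ cannot persist as the packet grows.

*Proof.* Put $q=\max_{[0,t_0]}\sqrt p$ and $a=z-1$. Here $C$ denotes constants depending only on $t_0$.

For $j\in Z$ we have $n_j\le1+NQ$, so $\|b_j\psi(t)\|\le1+\sqrt Nq$. The Heisenberg equations in a lead are linear, with the adjacent $b_j$ as a source. Duhamel's formula gives

$$
\|b_a\psi(t)\|\ge\sqrt N|\alpha(t)|-C(1+\sqrt Nq),\qquad\alpha(t)=\langle\delta,e^{-iht}f\rangle.\tag{9}
$$

Also $\|b_{z+1}\psi(t)\|\le C(1+\sqrt Nq)$. For $\ell\ge2$ this holds because $z+1\in Z$. For $\ell=1$ it follows from the same Duhamel argument, since the right lead starts empty.

On site $z$, define

$$
B=|1\rangle\langle0|+\sqrt2\,|2\rangle\langle1|,\qquad\Gamma=[b_z,B]=|0\rangle\langle0|+|1\rangle\langle1|-2|2\rangle\langle2| .
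$$

Using $[b_z^\dagger,B]=\sqrt6\,|3\rangle\langle1|$, and setting $b_0=0$, we obtain

$$
\begin{aligned}
[H,Bb_a]={}&-\Gamma n_a-\Gamma b_{z+1}^\dagger b_a-\sqrt6\,|3\rangle\langle1|(b_a+b_{z+1})b_a\\
&+\sqrt2\,U_z|2\rangle\langle1|b_a+B(b_{a-1}+b_z-Eb_a).
\end{aligned}
$$

Now $\langle\Gamma n_a\rangle\ge\langle n_a\rangle-3Nq^2$. The expectations of the other four terms are bounded, in order, by $C(\sqrt N+Nq)$, $CNq$, $CU\sqrt Nq$ and $C\sqrt N$.

The expectation of the left side is $-i\partial_t\langle Bb_a\rangle$, and $|\langle Bb_a\rangle|\le\sqrt{2N}$. Integrating over time and using (9), we get

$$
N\int_0^{t_0}|\alpha|^2dt\le C\sqrt N+Cq\sqrt N\,(U+\sqrt N).
$$

The integral is positive, because $\alpha$ is analytic and $\delta$ is cyclic for the tridiagonal matrix $h$. For large $N$, the first term on the right is at most half of the left side. $\square$

### 3.4 An Extended Cloud

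If the bosons are spread out, their total number drops out.

**Theorem 3.** *Let the initial hard-core state satisfy $\langle n_i\rangle\le\rho$ in the leads. Let $\lambda\ge1$ and $U\ge96\ell e^\lambda$, and take $S$ as in (II). Then, for all $N$ and $L$, and $|t|\le e^S/U^2$,*

$$
p(t)\le\frac{Ce^{2\lambda}}{U^2}\Big[\ell+\frac\rho E\ln(e+U^2|t|)\Big],
$$

*where $C$ is an absolute constant.*

For $\lambda=1$, this bound grows only logarithmically up to the time $e^{U/7}/U^2$. For $\lambda=\frac14\ln U$ and fixed $\rho,E,\ell$, it tends to zero as $U\to\infty$, uniformly up to times $\exp\{(U/E)[\ln\ln U+O(1)]\}$.

*Proof.* Put $\Omega=2\ln(e+U^2|t|)\ge2$. In each lead, let $\chi$ project onto $|h|\le\Omega$. Define $H'$ by replacing $\delta$ with $\chi\delta$ in the boundary bonds.

This Hamiltonian conserves the number $M$ of bosons in the barrier and in the modes selected by $\chi$. All other modes evolve freely. Since (8) also holds for $\chi\delta$, case (II) of Theorem 1 applies to $H'$ with $M$ in place of $N$, whenever

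$$
M\le M_0:=(Ue^{-\lambda}/96)^2 .
$$

Split $\psi(0)=\psi_\le+\psi_>$ according to whether $M\le M_0$. Orthogonality of the sectors and Markov's inequality give

$$
\|Qe^{-iH't}\psi_\le\|^2\le520\langle M\rangle/U^2,\qquad\|\psi_>\|^2\le\langle M\rangle/M_0.\tag{10}
$$

Every lead orbital $u$ satisfies

$$
\|Ed\,u\|\le\|hu\|+2\|u\|.\tag{11}
$$

Thus $\|(\Omega+Ed)\chi\|\le3\Omega$, which implies $\chi\le9\Omega^2(\Omega+Ed)^{-2}$. Summing over the sites of both leads yields

$$
\langle M\rangle\le\ell+18\rho\Omega/E.\tag{12}
$$

It remains to compare $H$ with $H'$. Their difference consists of two terms $-(b_j^\dagger b(f)+\mathrm{h.c.})$, with $f=(1-\chi)\delta$. By (8) at $s=\pm1$,

$$
\|f\|+\|hf\|\le Ce^{-\Omega/2}.
$$

By (11) and Cauchy–Schwarz, $\sum_i|u_i|\le(2E)^{-1/2}(\|hu\|+4\|u\|)$. We apply this to $u=e^{iht'}f$. Since $b(f)$ evolves freely under $H'$ and commutes with $M$,

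$$
\|b(f)e^{-iH't'}\psi_\le\|\le\|b(u)\psi(0)\|\le\sqrt\rho\sum_i|u_i|\le C\sqrt{\rho/E}\,e^{-\Omega/2}.
$$

Now use $n_j\le M_0$ and $\|b^\dagger(f)\psi\|\le\|b(f)\psi\|+\|f\|\|\psi\|$. Duhamel's formula gives

$$
\|(e^{-iHt}-e^{-iH't})\psi_\le\|\le C|t|\sqrt{M_0}\,(1+\sqrt{\rho/E})\,e^{-\Omega/2}\le\frac{C(1+\sqrt{\rho/E})}U .
$$

Combining this with (10) and (12) proves the claim. $\square$

### 3.5 A Resonant Pair

Long-range tunneling resonances are familiar in tilted lattices [15]. Here such a resonance breaks the filter, on the time scale found in (3).

**Theorem 4.** *Fix $E$, $\ell$ and the sign of a flat barrier. There are interaction strengths $U=2kE+O(1/k)$, for all large integers $k$, with the following property. For any $N\ge2$ and sufficiently long leads, some hard-core state reaches $p(t)\ge1/2$ at a time*

$$
t\le C\,(U/2e)^{U/E},
$$

*where $C$ depends only on $E$ and $\ell$.*

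Let $t_*$ be the infimum of the times at which $p\ge1/2$, over all hard-core states and lead lengths. At fixed $N$, Theorems 1 and 4 give, along this sequence,

$$
\ln t_*=\frac UE\,[\ln U+O(1)].\tag{13}
$$

*Proof.* Reflection, combined with $b_i\to(-1)^ib_i$, maps the attractive Hamiltonian to minus the repulsive one, up to a constant. Both are real, so it suffices to treat repulsion. Constants below depend on $E$ and $\ell$.

We begin with two bosons on the infinite lattice, and $Z=\{0,\dots,\ell-1\}$. Then $H=H_0+UQ$, where $Q=\sum_{j\in Z}|2_j\rangle\langle2_j|$.

*Free pair states.* The one-particle eigenfunctions are the Wannier–Stark states $\phi_m(i)=\mathcal J_{m-i}$, with energies $-Em$. Here $\mathcal J_n$ is the Bessel function of order $n$ at argument $2/E$. Thus $H_0$ has spectrum $E\mathbb Z$. Let $\Pi$ now be its eigenprojector at $\epsilon=2kE$, and put

$$
\eta=(e/kE)^{2k}=(2e/\epsilon)^{\epsilon/E}.
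$$

We use the standard estimates $|\mathcal J_n|\le E^{-|n|}/|n|!$ and $\mathcal J_k=(1+O(1/k))E^{-k}/k!$. For $y\ge1$, the first gives

$$
\|\Pi|2_j\rangle\|\le\sum_{n+n'=2k+2j}|\mathcal J_n\mathcal J_{n'}|\le y^{-2k}e^{2(y+1/y)/E}.
$$

Taking $y=kE$, and applying Stirling's formula to the second estimate, we obtain

$$
\|\Pi Q\|\le C\eta,\qquad\mathcal J_k^2\ge c\eta/k.\tag{14}
$$

*Tuning the bound pair.* Let $H'=H_0+U(1-\Pi)Q(1-\Pi)$. For real $\zeta$ with $|\zeta-\epsilon|\le E/2$, the operator $\mathcal R(\zeta)=(\zeta-H_0)^{-1}(1-\Pi)$ has norm at most $2/E$.

The perturbation has finite rank. So $\zeta$ lies in the spectrum of $H'$ on $\operatorname{Ran}(1-\Pi)$ exactly when $1/U$ is an eigenvalue of the $\ell\times\ell$ matrix $F(\zeta)=Q\mathcal R(\zeta)Q$. The map $\mathcal R(\zeta)$ carries eigenvectors of $F$ bijectively to those of $H'$.

Iterating $\mathcal R=\zeta^{-1}(1-\Pi+\mathcal RH_0)$ three times gives

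$$
\mathcal RQ=\frac Q\zeta+\frac{H_0Q}{\zeta^2}+O(\epsilon^{-3}),\qquad F(\zeta)=\frac1\zeta-\frac{2E\operatorname{diag}(0,\dots,\ell-1)}{\zeta^2}+O(\epsilon^{-3}).
$$

The largest eigenvalue $\mu(\zeta)$ of $F$ is simple. It is strictly decreasing, since $F'=-Q\mathcal R^2Q$ is negative definite on $\operatorname{Ran}Q$. Choose

$$
U=1/\mu(\epsilon)=\epsilon+O(1/\epsilon).
$$

All other eigenvalues of $F(\zeta)$ then stay below $1/U$ throughout the interval. Hence $\epsilon$ is the only spectral point of $H'$ in that interval. Its eigenspace is $\operatorname{Ran}\Pi\oplus\mathbb Cu$, with a unit vector $u=|2_0\rangle+O(1/\epsilon)$ orthogonal to $\operatorname{Ran}\Pi$.

*The oscillation.* The remainder $W=H-H'=U[\Pi Q+(1-\Pi)Q\Pi]$ has norm $O(U\eta)$. Write $Wu=U\Pi Qu=\gamma\xi$, where $\xi\in\operatorname{Ran}\Pi$ is a unit vector and $\gamma>0$. Testing against $\phi_{-k}\otimes\phi_{-k}$ and using (14), we get

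$$
\gamma\ge U\mathcal J_k^2\,(1-O(1/k))\ge c\eta .
$$

Decompose $W\xi=\gamma u+U\Pi Q\xi+\omega$, where $\omega$ is orthogonal to the eigenspace and $\|U\Pi Q\xi\|=O(U\eta^2)$. The vector

$$
\xi'=\xi-(H'-\epsilon)^{-1}\omega=\xi+O(U\eta)
$$

satisfies

$$
(H-\epsilon)u=\gamma\xi'+O(U^2\eta^2),\qquad(H-\epsilon)\xi'=\gamma u+O(U^2\eta^2).
$$

At $t=\pi/2\gamma$, Duhamel's formula therefore gives

$$
e^{-i(H-\epsilon)t}\xi'=-iu+O(U^2\eta).
$$

Since $\|Q\xi\|=O(\eta)$, the hard-core state $P\xi/\|P\xi\|$ reaches $p=1-o(1)$. It does so at a time $t\le C/\eta\le C'(U/2e)^{U/E}$.

*Finite lattices and larger $N$.* Approximate this state by a finitely supported one, and place the remaining $N-2$ bosons far away. The hopping has norm at most $2N$, so its Dyson series converges at time $t$ uniformly in $L$. To any fixed order, the pair does not reach the walls and the added bosons do not reach the barrier, provided the distances are large enough. Hence $p(t)$ can be made arbitrarily close to its two-boson value. $\square$

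## 4. Conclusion

We have proved that a localized interaction of either sign acts as a many-body filter, far outside the regime in which an energy gap protects the hard-core sector. For an incident condensate, the threshold is $U\sim J\sqrt N$, and the residual MO probability is of order $NJ^2/U^2$. For a cloud of bounded density, filtering lasts superexponentially long, whatever the boson number. At fixed $N$, the worst-case lifetime is given by (13).

The constants are not optimized, and the theorems give no useful bound at the values $U/J=4$ and $6$ simulated in [4]. They control the probability of MO rather than the mean number of pairs. For $N$ as large as order $U^2$, the worst-case $\ln t_*$ is determined only up to a logarithm, between orders $U$ and $(U/E)\ln U$. Its exact form in that regime remains open.
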